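\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}

\DeclareMathOperator\stmap{st}
\DeclareMathOperator\stlin{St}
\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator\ev{ev}
\DeclareMathOperator\Pro{Pro}
\DeclareMathOperator\Ind{Ind}
\DeclareMathOperator\Ex{Ex}
\newcommand\R{{\mathcal R}}
\newcommand\D{{\mathcal D}}
\newcommand\Real{{\mathbb R}}
\newcommand\Set{\mathbf{Set}}
\newcommand{\up}[2]{{^{#1}\!{#2}}}

\title{Locally isotropic Steinberg groups: \\ a short proof of centrality of the \(\mathrm K_2\)-functor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a simpler proof of Voronetsky's theorem that the Steinberg groups of a reductive group scheme \(G\) of local isotropic rank at least \(3\) form a Zariski cosheaf of perfect crossed modules over \(G\). The main step, root elimination, is obtained for all root systems at once from a projection in a semi-direct product. The computations take place in ordinary groups, and the categorical statement follows by Deligne's completeness theorem.
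\end{abstract}

\section{Introduction}

In \cite{st-1} Voronetsky attached a Steinberg group \(\stlin_G\) to every reductive group scheme \(G\) of local isotropic rank at least \(3\) over a commutative ring \(K\). He proved that \(\stlin_G \to G\) is a crossed module, so its kernel \(\mathrm K_2^G\) is central. Since \(G\) may have no proper parabolic subgroups, \(\stlin_G\) is glued from Steinberg groups over the co-localizations of \(K\), and the gluing takes place in a completion \(\mathbf U_K\) of a category of presheaves. In this paper we reprove both main theorems of \cite{st-1} in their original generality.

Centrality of \(\mathrm K_2\) was established by van der Kallen \cite{vdk} for linear groups and by Lavrenov and Sinchuk \cite{c-k2, d-k2, e-k2} for the symplectic and simply laced ones. Pro-groups were brought into the subject in \cite{lin-k2, unit-k2, pro-group}, which settled the remaining Chevalley groups of rank at least \(3\), and their cosheaf property was found in \cite{cosheaves}. Isotropic groups over local rings are treated by Stavrova \cite{stavrova}. In rank \(2\) centrality fails \cite{wendt}. The sequel \cite{st-2} builds on \cite{st-1} to compute Schur multipliers and to realize \(\stlin_G\) as an abstract group. We do not use or reprove these later results.

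The hard part of \cite{st-1} is root elimination: the generators and relations that meet a subspace \(V\) of codimension at least \(2\) may be omitted from the Steinberg presentation. It is proved there by commutator calculations organized in two tables of configurations in \(\mathsf A_3\), \(\mathsf B_3\), \(\mathsf C_3\), and \(\mathsf{BC}_3\). Our replacement is already visible for \(\mathrm{SL}_4\). Suppose that the relation \([x_{13}, x_{24}] = 1\) is omitted. Conjugation by \(x_{14}(t)\) takes the commuting elements \(x_{43}(p)\) and \(x_{21}(q)\) to
\[
x_{13}(tp)\, x_{43}(p) \quad\text{and}\quad x_{24}(-qt)\, x_{21}(q).
\]
The first factors normalize the group \(Q = \langle x_{21}, x_{23}, x_{41}, x_{43} \rangle\), which contains the second factors. So the first factors commute modulo \(Q\), and then they commute because \(Q\) embeds into \(\mathrm{SL}_4\). Commutators of two such conjugates are expanded in several cases of \cite[\S 5]{st-1}. We observe that, for a suitably maximal conjugating root, the passage to the first factors is a homomorphism on the whole unipotent group of any plane angle crossing \(V\). This one homomorphism provides the omitted generators and their relations, and no commutator has to be expanded.

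There are two further simplifications. First, the points of \(\mathbf U_K\) turn co-localizations into ordinary non-unital algebras, so we need neither a calculus of sequents nor generic elements of \(G\). Second, the action of \(G\) is a special case of the comparison of two isotropic pinnings, and one gluing argument gives both. The overall plan is that of \cite{st-1, lin-k2, pro-group}: eliminate roots, apply the Gauss decomposition over local rings, glue, and obtain all compatibilities from perfectness. From \cite{st-1} we use only definitions.

In \S 2 we list the standard facts about root subgroups and prove the required properties of root systems. Root elimination occupies \S 3. In \S 4 we construct the crossed module structure for ordinary groups. The points of \(\mathbf U_K\) are described in \S 5, and the main theorems \ref{global} and \ref{abstract} are proved in \S 6.

\section{Isotropic reductive groups}

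\subsection{Isotropic pinnings}

Rings are commutative and unital. Algebras are commutative and associative, and they may lack a unit. We write \(\up g h = g h g^{-1}\).

Let \(G\) be a reductive group scheme over a ring \(A\) with Lie algebra \(\mathfrak g\). An \textit{isotropic pinning} \((T, \Phi)\) in the sense of \cite{st-1} is given by a split torus \(T \leq G\) with the following properties. Its non-zero weights on \(\mathfrak g\) form a root system \(\Phi\), possibly non-reduced, with free weight spaces \(\mathfrak g_\alpha\). For every \(\gamma \in \Phi\) there is a \textit{Weyl element}
\[
w_\gamma = a_\gamma e_\gamma b_\gamma \in U_{-\gamma}(A)\, U_\gamma(A)\, U_{-\gamma}(A)
\]
normalizing \(T\) and permuting the root subgroups \(U_\beta\) by the reflection \(s_\gamma\). We fix these elements. The pinning has \textit{rank at least \(3\)} if so do all components of \(\Phi\) and \(T\) centralizes no simple factor of a geometric fiber of the adjoint group. From now on a \textit{pinning} is an isotropic pinning of rank at least \(3\). The group \(G\) has \textit{local isotropic rank at least \(3\)} if it has pinnings Zariski locally.

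By a \textit{cone} we mean a subset of \(\Real \Phi \setminus \{0\}\) closed under addition and multiplication by positive numbers. The cones spanned by one or two vectors are denoted by \(C(\alpha)\) and \(C(\alpha, \beta)\). We use the following structure theory, see \cite[XXVI, \S\S 5--7]{sga3}, \cite{petrov-stavrova}, and \cite[\S 2]{elementary}.
\begin{enumerate}[label=(G\arabic*)]
\item The scheme \(U_\alpha\) is \(T\)-equivariantly isomorphic to \(\mathfrak g_\alpha \oplus \mathfrak g_{2\alpha}\), and it is the vector group \(\mathfrak g_\alpha\) if \(2\alpha \notin \Phi\). If \(\alpha\) and \(\beta\) are not anti-parallel, then \([U_\alpha, U_\beta]\) lies in the product of \(U_{i\alpha + j\beta}\) over the integers \(i, j > 0\). For a cone \(C\) the product of \(U_\alpha\) over the indivisible \(\alpha \in C \cap \Phi\), in any order, maps isomorphically onto a closed subgroup \(U_C \leq G\). Also \(U_C \cap U_{C'} = U_{C \cap C'}\).
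\item For a subspace \(V \leq \Real \Phi\) there is a reductive subgroup \(L_V \leq G\) whose Lie algebra is the sum of the weight spaces with weights in \(V\). It contains \(L = L_0\) and \(U_\alpha\) for \(\alpha \in V\), and it normalizes \(U_C\) whenever \(C + V = C\). For a positive system \(\Pi\) the product map \(U_\Pi \times U_{-\Pi} \times L \to G\) is a monomorphism.
\item If \(A\) is local, then \(G(A) = U_\Pi(A)\, U_{-\Pi}(A)\, U_\Pi(A)\, L(A)\), and similarly for each \(L_V\). In this case every pinning is contained in a maximal one, and the maximal ones are conjugate under \(G(A)\).
\item If \((T, \Phi)\) is contained in \((T', \Phi')\), i.e.\ \(T \leq T'\) with a constant restriction map \(\rho \colon \Real \Phi' \to \Real \Phi\), then \(U_C = U'_{\rho^{-1}(C)}\).
\end{enumerate}

By (G1) the scheme \(U_C\) is an affine space with coordinates of weights \(\delta \in C \cap \Phi\), and its group law is given by homogeneous polynomials. If \(\gamma \cdot C \geq 0\) and \(t\) is a scalar, then multiplying each coordinate of weight \(\delta\) by \(t^{\langle \delta, \gamma^\vee \rangle}\) is therefore an endomorphism of \(U_C\). We denote it by \(u \mapsto t *_\gamma u\). Conjugation by \(w_\gamma\) is homogeneous as well, up to the action of \(s_\gamma\) on weights.

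\subsection{Root systems}

The elements \(\alpha \in \Phi\) with \(2\alpha \notin \Phi\) form a reduced root system, which meets the same rays as \(\Phi\). \emph{From now on the word ``root'' refers to this reduced system.} We put \(U_{(\alpha)} = U_{C(\alpha)}\) and call the points of these groups \textit{root elements}.

Two linearly independent roots \(\beta, \gamma\) \textit{commute} if \(\beta + \gamma\) is not a root. There are no components of type \(\mathsf G_2\), so the list of root systems of rank \(2\) gives the following. An acute angle between roots is \(60^\circ\) if they have equal lengths and \(45^\circ\) otherwise, and such roots commute. Non-commuting independent roots of different lengths form the angle \(135^\circ\). If \(\beta\) and \(\gamma\) commute, then \(\beta \cdot \gamma \geq 0\) and \(U_\gamma\) centralizes \(U_{(\beta)}\).

A subspace \(V \leq \Real \Phi\) is \textit{\(k\)-small} if it meets the span of each component in codimension at least \(k\). Adding one vector to a \(2\)-small subspace gives a \(1\)-small one.

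\begin{lemma} \label{span}
If \(W\) is a \(1\)-small subspace for any root system, then the roots outside \(W\) span the whole space. In particular, every non-zero vector has positive product with one of them.
\end{lemma}
\begin{proof}
Let \(W'\) be their span. If a root \(\beta \in W\) is not orthogonal to a root \(\gamma \notin W\), then \(\beta \in \Real \gamma + \Real s_\gamma \beta \leq W'\). So each component lies in \(W'\) or is orthogonal to \(W'\). In the second case it would lie in \(W\).
\end{proof}

Let \(V\) be \(2\)-small. A \textit{crossing angle} is a cone \(F\) that meets \(V\) and is spanned by two linearly independent roots outside \(V\). Then \(F \cap V\) is an inner ray of \(F\), and \(V + \Real F\) is \(1\)-small. A root \(\gamma\) is \textit{adapted} to \(F\) if it lies outside \(V + \Real F\), commutes with all roots in \(F\), and is not orthogonal to \(F\). In this case \(\gamma\) is non-negative on \(F\) and positive on \(F \cap V\).

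For a root \(\alpha \in V\) let \(\Gamma_\alpha\) be the set of roots \(\gamma \notin V\) with \(\gamma \cdot \alpha > 0\). It is non-empty by lemma \ref{span}. Each \(\gamma \in \Gamma_\alpha\) defines the crossing angle \(F_\gamma = C(\gamma, s_\gamma \alpha)\) containing \(\alpha\).

\begin{lemma} \label{adapted}
Every crossing angle has an adapted root. The graph on \(\Gamma_\alpha\) that joins each \(\gamma\) with the roots adapted to \(F_\gamma\) is connected.
\end{lemma}
\begin{proof}
Take \(v \in \Real F\) positive on \(F\), and choose a root \(\gamma \notin V + \Real F\) with maximal \(\gamma \cdot v\). The maximum is positive by lemma \ref{span}, and by maximality \(\gamma + \beta\) is not a root for \(\beta \in F\). So \(\gamma\) is adapted.

By the first claim it suffices to connect \(\gamma, \gamma' \in \Gamma_\alpha\) that are linearly independent modulo \(V\). Suppose that \(\gamma'\) is not adapted to \(F_\gamma\), so \(\delta = \gamma' + \beta\) is a root for some root \(\beta \in F_\gamma\). Then \(\beta \neq \alpha\), so \(\delta\) is independent of each of \(\gamma\), \(\gamma'\) modulo \(V\). The roots in \(F_\gamma\) have non-negative product with \(\alpha\), and there are two possibilities.

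If \(\beta \cdot \alpha > 0\), then \(\langle \delta, \alpha^\vee \rangle \geq 2\). Hence \(\alpha\) is short, \(\delta\) is at \(45^\circ\) to \(\alpha\), and \(\langle \gamma', \alpha^\vee \rangle = 1\), i.e.\ \(\gamma'\) is at \(60^\circ\) to \(\alpha\).

If \(\beta \cdot \alpha = 0\), then \(\gamma\) is at \(45^\circ\) to \(\alpha\) and \(\beta = s_\gamma \alpha\). Again \(\gamma'\) is at \(60^\circ\) to \(\alpha\). Otherwise its length differs from \(|\alpha| = |\beta|\), so it forms the angles \(45^\circ\) and \(135^\circ\) with the orthogonal vectors \(\alpha\) and \(\beta\). Then it lies in their plane, contrary to the independence.

Thus a root of \(\Gamma_\alpha\) at \(45^\circ\) to \(\alpha\) is joined with all roots independent of it modulo \(V\). If both \(\gamma\) and \(\gamma'\) are at \(60^\circ\) and are not joined, then only the first possibility occurs, and \(\delta\) is joined with both.
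\end{proof}

\subsection{Divisible algebras}

For an \(A\)-algebra \(I\) and a pointed affine scheme \(Z\) let \(Z(I)\) be the fiber of \(Z(I \rtimes A) \to Z(A)\) over the base point.

We call \(I\) \textit{divisible} if the following holds for all integer weights \(k_1, \ldots, k_n \geq 0\) and every finite system of weighted homogeneous polynomials in \(\mathbb Z[z_1, \ldots, z_n]\) without constant terms. Each common zero in \(I^n\) has the form \((t^{k_1} z_1, \ldots, t^{k_n} z_n)\), where \(t \in I\) and \(z \in I^n\) is again a common zero. Unital algebras are divisible. This condition is a variant of the weak units from \cite{st-2}.

The next lemma says that conjugation by \(e_\gamma\) imitates \(w_\gamma\). For \(t \in I\) let \(e_\gamma(t) \in U_\gamma(I)\) be the scalar multiple of \(e_\gamma\).

\begin{lemma} \label{leading}
Let \(\beta\) and \(\gamma\) be commuting roots and \(S = C(\beta, s_\gamma \beta) \setminus C(\beta)\). For \(t \in I\) and \(u \in U_{(\beta)}(I)\) put \(u^\gamma = w_\gamma^{-1} u w_\gamma\). Then
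\begin{equation} \label{lead}
\up{e_\gamma(t)}{(u^\gamma)} = (t *_\gamma u)\, v \quad \text{for a unique } v \in U_S(I).
\end{equation}
If \(I\) is divisible and \(\beta \cdot \gamma > 0\), then \(U_{(\beta)}(I)\) lies in the subgroup generated by \(U_{(\delta)}(I)\) for the roots \(\delta \neq \beta\) in \(C(\gamma, s_\gamma \beta)\).
\end{lemma}
\begin{proof}
We prove \eqref{lead} over any unital \(A\)-algebra. The roots \(-\gamma\) and \(s_\gamma \beta\) commute, so \(b_\gamma\) centralizes \(u^\gamma\) and
\[
\up{e_\gamma}{(u^\gamma)} = \up{e_\gamma b_\gamma}{(u^\gamma)} = \up{a_\gamma^{-1}}{u}.
\]
The left hand side lies in \(U_{C(\gamma, s_\gamma \beta)}\). The right hand side is \(u\) times root elements with roots in \(\Real_{>0} \beta - \Real_{>0} \gamma\). This gives \eqref{lead} for \(t = 1\). By homogeneity, replacing \(e_\gamma\) with \(e_\gamma(t)\) multiplies the coordinate of weight \(\delta = i \gamma + j s_\gamma \beta\) on the left by \(t^i\), and \(i = \langle \delta, \gamma^\vee \rangle\) for \(\delta \in C(\beta)\). So \eqref{lead} holds for all \(t\). The last claim follows because every element of \(U_{(\beta)}(I)\) has the form \(t *_\gamma u\).
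\end{proof}

\section{Root elimination}

Fix a pinning \((T, \Phi)\) and a divisible \(A\)-algebra \(I\). For a subspace \(V \leq \Real \Phi\) let \(\stlin_T^V(I)\) be the colimit of the groups \(U_C(I)\) over the poset of cones \(C\) disjoint from \(V\). We denote the image of \(u \in U_C(I)\) by \(x(u)\). The canonical homomorphism \(\stmap \colon \stlin_T^V(I) \to G(I)\) is injective on each \(x(U_C(I))\).

The \textit{Steinberg relations} are the multiplication tables of the groups \(U_{(\alpha)}(I)\) and the commutator formulae for linearly independent roots. Those with roots in \(C\) present \(U_C(I)\), since they allow us to order any product of root elements. Hence \(\stlin_T(I) = \stlin_T^0(I)\) is the usual Steinberg group.

\begin{lemma} \label{generation}
If \(W \geq V\) is \(1\)-small, then \(\stlin_T^V(I)\) is generated by the root elements with roots outside \(W\).
\end{lemma}
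\begin{proof}
For a root \(\beta \in W \setminus V\) choose a root \(\gamma \notin W\) with \(\beta \cdot \gamma > 0\). The cone \(C(\gamma, s_\gamma \beta)\) meets \(W\) only in \(C(\beta)\), so it is disjoint from \(V\). Now apply lemma \ref{leading}.
\end{proof}

Let \(W \geq V\) and \(g \in L_W(I \rtimes A)\). An automorphism \(\varphi\) of \(\stlin_T^V(I)\) \textit{acts as \(g\) outside \(W\)} if \(\varphi(x(u)) = x(\up g u)\) for all cones \(C = C + W\) and all \(u \in U_C(I)\). This property is compatible with products and persists when \(W\) is enlarged. If \(W\) is \(1\)-small, then it determines \(\varphi\) by lemma \ref{generation}. There are two sources of such automorphisms.
\begin{enumerate}[label=(\alph*)]
\item Every \(g \in L_V(I \rtimes A)\) defines an automorphism acting as \(g\) outside \(V\). Indeed, each cone \(C\) disjoint from \(V\) lies in the cone \(C + V\), and \(g\) normalizes \(U_{C + V}(I)\).
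\item If \(u \in U_{(\delta)}(I)\) and \(\delta \in W \setminus V\), then conjugation by \(x(u)\) acts as \(u\) outside \(W\). Indeed, for \(C = C + W\) the set \(C \cup C(\delta)\) is a cone disjoint from \(V\).
\end{enumerate}

Now let \(V\) be \(2\)-small and \(Y = \stlin_T^V(I)\). Take commuting roots \(\beta\) and \(\gamma\) such that \(\gamma \notin V + \Real \beta\) and \(s_\gamma \beta \notin V\). In the notation of \eqref{lead} put
\[
y_\gamma(t, u) = \up{x(e_\gamma(t))}{x(u^\gamma)}\, x(v)^{-1} \in Y.
\]
The image of this element in \(G(I)\) is \(t *_\gamma u\). If \(\beta \notin V\), then the cone \(C(\gamma, s_\gamma \beta)\) is disjoint from \(V\), so
\begin{equation} \label{old}
y_\gamma(t, u) = x(t *_\gamma u).
\end{equation}

\begin{lemma} \label{acts}
If \(\beta \in V\), then conjugation by \(y_\gamma(t, u)\) acts as \(t *_\gamma u\) outside \(V\).
\end{lemma}
\begin{proof}
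By (b) it acts as \(t *_\gamma u\) outside the \(1\)-small subspace \(V + \Real \gamma\). So it coincides with the automorphism from (a).
\end{proof}

The following lemma is the key step.

\begin{lemma} \label{projection}
Let \(\gamma\) be adapted to a crossing angle \(F\) and let \(t \in I\). Then there is a homomorphism \(\theta_{\gamma, t} \colon U_F(I) \to Y\) equal to \(y_\gamma(t, {-})\) on root elements.
\end{lemma}
\begin{proof}
Let \(W = V + \Real F\). If \(f \in F\) and \(s_\gamma f \in V\), then \(f \cdot \gamma = 0\) because \(\gamma \notin W\). Hence \(f \in F \cap V\), but \(\gamma\) is positive on this ray. So the cone \(s_\gamma F\) is disjoint from \(V\), and
\[
\varphi(u) = \up{x(e_\gamma(t))}{x(w_\gamma^{-1} u w_\gamma)}
\]
is a homomorphism \(U_F(I) \to Y\).

Let \(C = W - \Real_{>0} \gamma\) and \(Q = x(U_C(I))\). Let \(H \leq Y\) be generated by \(y_\gamma(t, u)\) for all root elements \(u \in U_F(I)\). It normalizes \(Q\) by \eqref{old}, (b), and lemma \ref{acts}. Also \(H \cap Q = 1\), since \(\stmap\) is injective on \(Q\), maps \(H\) into \(U_F(I)\), and \(F \cap C = \varnothing\). For a root element \(u\) we have \(\varphi(u) = y_\gamma(t, u)\, x(v) \in y_\gamma(t, u)\, Q\). Thus \(\varphi\) takes values in \(Q \rtimes H\), and its projection to \(H\) is the required homomorphism.
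\end{proof}

\begin{prop} \label{elimination}
If \(V\) is \(2\)-small, then \(\stlin_T^V(I) \to \stlin_T(I)\) is an isomorphism.
\end{prop}
\begin{proof}
This map is surjective by lemma \ref{generation}. To get a left inverse, we extend \(x\) to \(U_{(\alpha)}(I)\) for the roots \(\alpha \in V\) and check the Steinberg relations in \(Y\).

Let \(\gamma \in \Gamma_\alpha\) and let \(\gamma'\) be adapted to \(F_\gamma\). For \(z = (t, u) \in I \times U_{(\alpha)}(I)\) and \(t' \in I\) put
\[
m(z) = t *_\gamma u, \qquad
t' \star z = \bigl( t'^{\langle \gamma, \gamma'^\vee \rangle} t,\ t' *_{s_\gamma \gamma'} u \bigr).
\]
All exponents here are non-negative, since \(\gamma'\) is non-negative on \(\gamma\) and \(s_\gamma \alpha\). The endomorphism \(t' *_{\gamma'} ({-})\) of \(U_{F_\gamma}(I)\) turns the identity \eqref{lead} for \(z\), term by term, into the same identity for \(t' \star z\). In particular, \(m(t' \star z) = t' *_{\gamma'} m(z)\). Now apply \(\theta_{\gamma', t'}\) to \eqref{lead} for \(z\). The terms other than \(m(z)\) have roots outside \(V\), so \eqref{old} gives
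\begin{equation} \label{compare}
y_{\gamma'}(t', m(z)) = y_\gamma(t' \star z).
\end{equation}

In coordinates, the condition \(m(z_1) = m(z_2)\) consists of equalities between monomials, homogeneous with respect to \(\star\). By divisibility any solution has the form \(z_i = t' \star z'_i\) with \(m(z'_1) = m(z'_2)\), and then \(y_\gamma(z_1) = y_\gamma(z_2)\) by \eqref{compare}. Since \(m\) is surjective, there is a unique map \(x_\gamma \colon U_{(\alpha)}(I) \to Y\) with \(x_\gamma(m(z)) = y_\gamma(z)\). Every element of \(U_{(\alpha)}(I)\) has the form \(m(t' \star z)\), so \eqref{compare} now says that \(x_{\gamma'} = x_\gamma\). By lemma \ref{adapted} all maps \(x_\gamma\) coincide, and we take them as the extension of \(x\). It remains to check the relations that do not hold by the definition of \(Y\).

First let \(F\) be a crossing angle with an adapted root \(\gamma\). We have \(\theta_{\gamma, t}(u) = x(t *_\gamma u)\) for all root elements \(u \in U_F(I)\). Any two root elements of \(U_F(I)\) can be written as \(t *_\gamma u_1\) and \(t *_\gamma u_2\) with a common \(t\). Their Steinberg relation in \(Y\) is the image under \(\theta_{\gamma, t}\) of the relation for \(u_1\) and \(u_2\). In particular, \(x\) is a homomorphism on \(U_{(\alpha)}(I)\) for \(\alpha \in V\).

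The commutator formula for \(\alpha \in V\) and \(\beta \notin V\) is lemma \ref{acts}.

Finally, let \(\alpha, \beta \in V\) be linearly independent. We use induction on their angle. Choose \(\gamma \in \Gamma_\beta\), and let \(D\) be the cone spanned by \(\alpha\), \(\gamma\), \(s_\gamma \beta\) with the edge \(C(\alpha)\) removed. Then \(D \cap V = C(\alpha, \beta) \setminus C(\alpha)\), so all Steinberg relations with roots in \(D\) are already known, and \(x\) extends to a homomorphism on \(U_D(I)\). For \(u \in U_{(\alpha)}(I)\) the two homomorphisms \(u' \mapsto \up{x(u)}{x(u')}\) and \(u' \mapsto x(\up u {u'})\) on \(U_D(I)\) agree on root elements with roots outside \(V\). By lemma \ref{leading} they agree on \(U_{(\beta)}(I)\), as required.
\end{proof}

\begin{lemma} \label{nested}
If a pinning \((T, \Phi)\) is contained in \((T', \Phi')\), then there is an isomorphism \(\stlin_T(I) \cong \stlin_{T'}(I)\) over \(G(I)\).
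\end{lemma}
\begin{proof}
Let \(V\) be the kernel of \(\rho \colon \Real \Phi' \to \Real \Phi\). The colimit defining \(\stlin_{T'}^V(I)\) may be taken over the cones \(C = C + V\), so it is \(\stlin_T(I)\) by (G4). It remains to check that \(V\) is \(2\)-small.

Let \(\Psi\) be a component of \(\Phi'\). In a geometric fiber of the adjoint group choose a simple factor with a \(T'\)-weight in \(\Psi\). Its absolute roots restrict to \(\Real \Psi \cup \Psi^\perp\), so they all restrict to \(\Real \Psi\) by lemma \ref{span}. Hence its \(T\)-weights span a subspace of \(\rho(\Real \Psi)\). This subspace is non-zero, and it is invariant under the Weyl group of \(\Phi\) because the elements \(w_\gamma\) normalize the factor. So it contains a component of \(\Phi\), and \(\dim \rho(\Real \Psi) \geq 3\).
\end{proof}

\section{Crossed module structure}

Recall that a homomorphism \(\partial \colon X \to H\) with an action of \(H\) on \(X\) is a \textit{crossed module} if \(\partial(\up h y) = \up h {\partial(y)}\) and \(\up y z = \up{\partial(y)} z\). Its kernel is then central.

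\subsection{Perfect groups}

\begin{lemma} \label{unique}
Let \(X\) be a perfect group and \(X' \to H\) be a homomorphism with central kernel. Then a homomorphism \(X \to H\) has at most one lift to \(X'\). In particular, any homomorphism over \(H\) from a perfect crossed module to a crossed module is equivariant.
\end{lemma}
\begin{proof}
Two lifts differ by central factors, so they agree on commutators. For the second claim compare \(y \mapsto f(\up h y)\) with \(y \mapsto \up h {f(y)}\).
\end{proof}

\begin{lemma} \label{perfect}
If \(I\) is divisible, then \(\stlin_T(I)\) is perfect.
\end{lemma}
\begin{proof}
Let \(\beta, \gamma\) form an acute angle. By \eqref{lead} and (G1), the commutator \([e_\gamma(t), u^\gamma]\) is \(t *_\gamma u\) times root elements with roots strictly between \(\beta\) and \(s_\gamma \beta\). If the angle is \(60^\circ\), then there are no such roots, so \(x(U_{(\beta)}(I))\) lies in the derived subgroup. Each component has rank at least \(3\) and so contains \(\mathsf A_2\), hence this applies to all its roots of one length. For a remaining root \(\beta\) take \(\gamma\) at \(45^\circ\). The only intermediate root has length different from \(|\beta|\), so it has already been treated.
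\end{proof}

\subsection{Action of Levi subgroups}

Let \(I\) be divisible, and let \(\delta \colon I \to A\) be a linear map with \(ab = \delta(a) b\). Then \(g \in G(I)\) and \(\delta(g) \in G(A)\) act on \(G(I)\) in the same way. Indeed, in coordinates centered at the unit every monomial of \(\up g h\) involves a coordinate of \(h\). So \(G(I) \to G(A)\) is a crossed module.

Let \(\widehat G(A)\) be generated by the groups \(L_V(A)\) with \(\dim V \leq 1\). Its relations are the words trivial in \(G(A)\) whose letters come from subspaces \(V\) lying in a common plane. This construction commutes with direct limits of rings. The Steinberg relations are of the stated type, so we have homomorphisms \(U_C(A) \to \widehat G(A)\), and \(\delta\) induces a homomorphism \(\stlin_T(I) \to \widehat G(A)\), \(y \mapsto \widehat y\).

\begin{lemma} \label{levi}
The group \(\widehat G(A)\) acts on \(\stlin_T(I)\), naturally in \(A\) and \(I\), so that \(\stmap\) is equivariant and \(\up y z = \up{\widehat y} z\). Moreover, \(\up g {x(u)} = x(\up g u)\) for \(g \in U_C(A)\) and \(u \in U_C(I)\).
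\end{lemma}
\begin{proof}
Lines are \(2\)-small. So by proposition \ref{elimination} and (a) each \(g \in L_V(A)\) with \(\dim V \leq 1\) defines an automorphism of \(\stlin_T(I)\) acting as \(g\) outside \(V\). Planes are \(1\)-small, so these automorphisms satisfy the relations of \(\widehat G(A)\). Naturality and equivariance hold on the generators from lemma \ref{generation}, and the identity \(\up y z = \up{\widehat y} z\) follows from (b).

For the last claim let \(g \in U_{(\alpha)}(A)\) and \(u \in U_{(\beta)}(I)\). If \(\beta \neq \alpha\), it holds by construction. If \(\beta = \alpha\), choose \(\gamma\) at an acute angle to \(\alpha\). Both sides are homomorphisms on \(U_{C(\gamma, s_\gamma \alpha)}(I)\) that agree on the roots other than \(\alpha\), so they coincide by lemma \ref{leading}.
\end{proof}

The next argument is the rank reduction of Tavgen' \cite{tavgen}, used for the same purpose in \cite[\S 6]{st-1}.

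\begin{lemma} \label{local}
If \(A\) is local, then \(\widehat G(A) \to G(A)\) is an isomorphism.
\end{lemma}
\begin{proof}
We omit \(A\) from the notation. Surjectivity is (G3). Consider the subset \(\Omega = U_\Pi U_{-\Pi} U_\Pi L\) of \(\widehat G\). Let \(V\) be spanned by a simple root \(\alpha\), and put \(\Pi' = \Pi \setminus V\). By (G3) we have \(L_V = U_{(\alpha)} U_{(-\alpha)} U_{(\alpha)} L\). So \(L_V\) normalizes \(U_{\pm \Pi'}\) in \(\widehat G\), and
\[
\Omega = U_{\Pi'} U_{-\Pi'} U_{\Pi'} L_V.
\]
This set is stable under left multiplication by \(L_V\) and does not change if \(\Pi\) is replaced with \(s_\alpha \Pi\). Hence \(\Omega\) is independent of \(\Pi\) and stable under all generators, i.e.\ \(\Omega = \widehat G\). Every element of the kernel is thus conjugate to an element of \(U_\Pi U_{-\Pi} L\), which is trivial by (G2).
\end{proof}

\subsection{Cosheaf property}

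A \textit{co-localization system} over \(A\) is a covariant functor \(\D(r) \mapsto I_r\) from the principal open subsets of \(\Spec(A)\) to \(A\)-modules, together with natural linear maps \(\delta \colon I_r \to A\), such that
\begin{itemize}
\item \(r\) acts invertibly on \(I_r\);
\item \(ab = \delta(a) b\) is a commutative product making \(I_r\) divisible;
\item for each finite cover \(\D(r) = \bigcup_i \D(r_i)\) the sequence
\[
\textstyle \bigoplus_{i, j} I_{r_i r_j} \to \bigoplus_i I_{r_i} \to I_r \to 0
\]
is exact, where the first map is the difference of the structure maps.
\end{itemize}
Such a system restricts to a system over every \(A_r\). Fix one and put \(I = I_1\).

\begin{lemma} \label{cosheaf}
Let \(\Spec(A) = \bigcup_i \D(r_i)\) be a finite cover. Then \(\stlin_T(I)\) is the universal group with homomorphisms \(f_i\) from \(\stlin_T(I_{r_i})\) such that
\begin{equation} \label{glue}
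f_i = f_j \text{ on } \stlin_T(I_{r_i r_j}), \qquad
\up{f_i(y)}{f_j(z)} = f_j(\up{\widehat y} z).
\end{equation}
In particular, it is generated by their images.
\end{lemma}
\begin{proof}
The canonical homomorphisms satisfy \eqref{glue} by lemma \ref{levi}. For an affine group scheme \(U\) let \(N(U)\) be the universal group with homomorphisms from \(U(I_{r_i})\) satisfying the analogous relations, where \(y\) acts as \(\delta(y) \in U(A)\). We claim that \(N(U_C) \to U_C(I)\) is an isomorphism.

Ordering the weights by a linear form positive on \(C \cap \Phi\) gives a central series of \(U_C\) with vector groups as factors. So it suffices to pass from \(U'\) to \(U\) in a central extension \(1 \to Z \to U \to U' \to 1\) with a vector group \(Z\), split as a sequence of pointed schemes. The group \(N(Z)\) is abelian, so it equals \(Z(I)\) by the exactness axiom. Its image in \(N(U)\) is central by the second relation, and the quotient has the presentation of \(N(U')\). Comparing with the exact sequence \(1 \to Z(I) \to U(I) \to U'(I) \to 1\) proves the claim.

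Now let \(f_i\) satisfy \eqref{glue}. By the last claim of lemma \ref{levi} their restrictions to \(U_C(I_{r_i})\) satisfy the relations of \(N(U_C)\), so they extend uniquely to \(U_C(I)\). These extensions are compatible with inclusions of cones and define the required unique homomorphism from \(\stlin_T(I)\).
\end{proof}

\subsection{Construction of the action}

\begin{prop} \label{ordinary}
Let \((T, \Phi)\) and \((T', \Phi')\) be pinnings of \(G\), and let \(I = I_1\) for a co-localization system over \(A\).
\begin{enumerate}
\item The kernel of \(\delta \circ \stmap \colon \stlin_T(I) \to G(A)\) is central.
\item There is a unique homomorphism \(\stlin_T(I) \to \stlin_{T'}(I)\) over \(G(I)\), and it is an isomorphism.
\item The homomorphism \(\delta \circ \stmap\) is a crossed module in a unique way, and \(\stmap\) is \(G(A)\)-equivariant.
\end{enumerate}
\end{prop}
\begin{proof}
Let \(y\) lie in the kernel. By lemma \ref{local}, every prime ideal has a neighborhood \(\D(r)\) such that \(\widehat y\) becomes trivial in \(\widehat G(A_r)\). By lemma \ref{levi} the element \(y\) centralizes the image of \(\stlin_T(I_r)\). These images generate \(\stlin_T(I)\) by lemma \ref{cosheaf}, which proves (1).

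Let \(\mathfrak p\) be a prime ideal. By (G3) there are a pinning \(T_0\) over \(A_{\mathfrak p}\) and \(g \in G(A_{\mathfrak p})\) such that \(T \leq T_0\) and \(T' \leq \up g {T_0}\). Lift \(g\) to an element \(\widehat g\) of the group \(\widehat G(A_{\mathfrak p})\) built from \(T_0\). All these data are of finite presentation, so they are defined over some \(A_r\) with \(r \notin \mathfrak p\). Using lemma \ref{nested} twice, we obtain a homomorphism
\[
\stlin_T(I_r) \cong \stlin_{T_0}(I_r)
\xrightarrow{\widehat g^{-1}} \stlin_{T_0}(I_r)
\to \stlin_{\up g {T_0}}(I_r) \cong \stlin_{T'}(I_r)
\]
over \(G(I_r)\), where the unlabeled arrow is transport of structure along \(g\). So for some finite cover there are homomorphisms \(f_i \colon \stlin_T(I_{r_i}) \to \stlin_{T'}(I)\) over \(G(I)\). The two sides of each relation \eqref{glue}, with \(y\) fixed in the second one, are homomorphisms from a perfect group with the same image in \(G(A)\). They coincide by (1) and lemma \ref{unique}. Thus the \(f_i\) glue by lemma \ref{cosheaf}. The resulting homomorphism is unique by lemma \ref{unique}, and so it is inverse to the one in the opposite direction. This proves (2).

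For \(g \in G(A)\) compose the transport of structure \(\stlin_T(I) \to \stlin_{\up g T}(I)\) with the isomorphism \(\stlin_{\up g T}(I) \to \stlin_T(I)\) from (2). We get an automorphism lifting conjugation by \(g\) on \(G(I)\). By lemma \ref{unique} it is the only endomorphism lifting conjugation by \(g\) on \(G(A)\). Hence these automorphisms form an action, and \(\delta(\stmap(y))\) acts as conjugation by \(y\).
\end{proof}

\section{Co-localization}

\subsection{The category \(\mathbf U_K\) and its points}

We recall the setting of \cite{st-1}. Let \(\mathbf P_K\) be the category of functors from finitely presented unital \(K\)-algebras to sets, and let
\[
\mathbf U_K = \Ex(\Ind(\Pro(\mathbf P_K))).
\]
Here \(\Ex\) is the exact completion of a regular category \cite{carboni-vitale}. Its objects are formal quotients by equivalence relations, and its morphisms are functional relations between these quotients. The category \(\Pro(\mathbf P_K)\) is \textit{positive}, i.e.\ regular with disjoint and pullback-stable finite coproducts. Its finite limits, finite coproducts, and images are computed levelwise \cite{jacqmin-janelidze, kashiwara-schapira}.

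The following fact is of a well-known kind, cf.\ \cite{lack}.

\begin{lemma} \label{topos}
For a small positive category \(\mathbf C\) the category \(\Ex(\Ind(\mathbf C))\) is equivalent to the topos of sheaves on \(\mathbf C\) for the topology of finite jointly covering families.
\end{lemma}
\begin{proof}
The Yoneda embedding into sheaves preserves finite limits, finite coproducts, and images. Covers are finite, so direct limits of sheaves are computed objectwise. Hence \(\Ind(\mathbf C)\) is a full subcategory of the topos closed under finite limits, coproducts, and direct limits. A subsheaf of a representable sheaf is a directed union of representable ones, so \(\Ind(\mathbf C)\) is also closed under subobjects. Every sheaf is a quotient of a coproduct of representables. The equivalence relations defining these quotients and the relations describing morphisms between them thus lie in \(\Ind(\mathbf C)\), and we recover the definition of \(\Ex\).
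\end{proof}

A \textit{point} of a topos is a functor to \(\Set\) preserving finite limits and all colimits. Deligne's theorem \cite[VI, 9.0]{sga4} states that a topos of sheaves on a small finitely complete site with topology generated by finite covers has enough points: a morphism is invertible if all points make it bijective.

The category \(\mathbf U_K\) is the directed union of the topoi \(\Ex(\Ind(\mathbf C))\) over the small full subcategories \(\mathbf C \subseteq \Pro(\mathbf P_K)\) closed under finite limits, finite coproducts, and images. The transition functors preserve finite limits and colimits, and they reflect isomorphisms because subobjects of a formal quotient are just saturated subobjects of its numerator. Each of our arguments involves only a set of objects and morphisms, so it takes place in one such topos. By a point of \(\mathbf U_K\) we mean a point of that topos. Group objects given by generators and relations exist there and are preserved by points, as are derived subgroups. Equalities of morphisms, perfectness, and lemma \ref{unique} may be checked at points.

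\subsection{Co-localizations at a point}

Let \(\R \in \mathbf P_K\) be the affine line, considered as a ring object. For \(s \in K\) the \textit{co-localization} and the \textit{formal localization} are the inverse and the direct system
\[
\R^{(s^\infty)} = (\ldots \xrightarrow s \R \xrightarrow s \R), \qquad
\R_s^{\Ind} = (\R \xrightarrow s \R \xrightarrow s \ldots).
\]
The homomorphism \(\delta \colon \R^{(s^\infty)} \to \R\) is multiplication by \(s^n\) on the \(n\)-th term, and the product on \(\R^{(s^\infty)}\) is \(ab = \delta(a) b\). So \(\R^{(s^\infty)}\) is an algebra over the ring object \(\R_s^{\Ind}\). Points of pointed affine \(K_s\)-schemes of finite presentation with values in these objects are defined by their equations. For a pinning \((T, \Phi)\) of \(G\) over \(K_s\) the group object \(\stlin_{G, T, \Phi}(\R^{(s^\infty)})\) is given by the Steinberg presentation.

\begin{lemma} \label{point}
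Let \(P\) be a point of \(\mathbf U_K\) and \(R = P(\R)\). There is a co-localization system \((I_r)\) over \(R\) such that \(P(\R^{(s^\infty)}) = I_s\) and \(P(\R_s^{\Ind}) = R_s\) for \(s \in K\). In particular, \(P(\stlin_{G, T, \Phi}(\R^{(s^\infty)})) = \stlin_T(I_s)\).
\end{lemma}
\begin{proof}
Consider the tower with terms \(\R \times \R\) and transition maps \((r, a) \mapsto (r, ra)\). It is the co-localization of \(\R\) at a variable element \(r\). Let \(I_r\) be the fiber over \(r \in R\) of its image under \(P\). This is an \(R\)-module with a map \(\delta\) such that \(\delta(a) b = \delta(b) a\). Multiplication by \(r\) is invertible, being the transition map. The two displayed values of \(P\) are clear.

Each remaining axiom involves finitely many parameters from \(R\) subject to polynomial equations. Since \(P\) preserves finite limits and epimorphisms, we may check it for towers over the affine scheme of these parameters. A level morphism of towers is an epimorphism if, for each \(n\), all elements of the target coming from some fixed higher level lift at level \(n\). So we may compute with ordinary elements.

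We begin with divisibility. Let \(k = \max_i k_i\), and let \(d\) bound the weighted degrees of the equations \(f\). Take a common zero \(z\) at level \(n + nd + nk\). Its image at level \(n + nd\) has the form \((r^{n k_i} z'_i)_i\), and \(r^{nd} f(z') = 0\) by homogeneity. So \(z'\) becomes a common zero at level \(n\). There the element \(t = 1\) acts as \(r^n\), and \(z_i = t^{k_i} z'_i\) as required.

If \(\D(r') \subseteq \D(r)\), say \(r'^k = cr\), then multiplication by \(c^n\) from level \(kn\) to level \(n\) defines a linear map \(I_{r'} \to I_r\) commuting with \(\delta\). Any two such maps \(f, f'\) coincide, since all elements of \(I_{r'}\) are products and
\[
f(ab) = \delta(a) f(b) = f'(a) f(b) = \delta(b) f'(a) = f'(ab).
\]
This gives the functor structure.

For exactness we may write a cover of \(\D(r)\) as \(\bigcup_i \D(r r_i)\), where a power of \(r\) lies in the ideal generated by the \(r_i\). For each \(n\) there is an identity \(r^N = \sum_i d_i r_i^n\), with \(N\) depending only on \(n\), on that power, and on the number of the \(r_i\). At level \(n\) the map \(I_{r r_i} \to I_r\) is multiplication by \(r_i^n\). An element \(a\) of level \(n + N\) becomes \(r^N a = \sum_i r_i^n d_i a\) at level \(n\), which proves surjectivity. Now let \((a_i)\) lie in the kernel at level \(n + N\), i.e.\ \(\sum_i r_i^{n + N} a_i = 0\). Put \(b_{ij} = d_j r_i^N a_i\) at level \(n\) of \(I_{r r_i r_j}\). The \(i\)-th component of the image of \((b_{ij})\) is
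\[
\textstyle \sum_j r_j^n (b_{ij} - b_{ji}) = (r r_i)^N a_i - d_i \sum_j r_j^{n + N} a_j = (r r_i)^N a_i,
\]
and this is the image of \(a_i\) at level \(n\).
\end{proof}

Homomorphisms that exist at all points can be recovered because they are unique.

\begin{lemma} \label{definable}
In \(\mathbf U_K\) let \(X\) be a perfect group object, \(\partial \colon X' \to H\) be a homomorphism with central kernel, and \(f \colon B \times X \to H\) be a morphism. Suppose that for each point \(P\) and each \(b \in P(B)\) the map \(f(b, {-})\) lifts to a homomorphism \(P(X) \to P(X')\). Then these lifts come from a unique morphism \(B \times X \to X'\).
\end{lemma}
\begin{proof}
Let \(\Gamma \subseteq B \times X \times X'\) be the union over all \(n\) of the subobjects of triples
\[
\textstyle \bigl( b,\ \prod_{i = 1}^n [y_i, z_i],\ \prod_{i = 1}^n [y'_i, z'_i] \bigr)
\quad \text{with} \quad
\partial(y'_i) = f(b, y_i),\ \partial(z'_i) = f(b, z_i).
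\]
It is built from finite limits, images, and unions, so it is preserved by points. At each point it is the graph of the given lifts. Hence \(\Gamma \to B \times X\) is invertible.
\end{proof}

\section{Locally isotropic Steinberg groups}

For a unital \(K\)-algebra \(K'\) and \(Z \in \mathbf P_K\) let \(\ev_{K'}(Z)\) be the direct limit of \(Z(B)\) over the finitely presented algebras \(B \to K'\). These functors define the base change \(\mathbf P_K \to \mathbf P_{K'}\). It induces a functor \(({-})_{K'} \colon \mathbf U_K \to \mathbf U_{K'}\) preserving finite limits, colimits, co-localizations, and formal localizations.

\begin{theorem} \label{global}
Let \(G\) be a reductive group scheme of local isotropic rank at least \(3\) over a ring \(K\). There are a covariant functor \(\D(s) \mapsto X_s = \stlin_G(\R^{(s^\infty)})\) from the principal open subsets of \(\Spec(K)\) to group objects in \(\mathbf U_K\), natural homomorphisms \(\stmap \colon X_s \to G(\R^{(s^\infty)})\), and actions of \(G(\R_s^{\Ind})\) on \(X_s\) with the following properties.
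\begin{enumerate}
\item The group \(X_s\) is perfect, \(\delta \circ \stmap \colon X_s \to G(\R_s^{\Ind})\) is a crossed module, and \(\stmap\) is equivariant. The actions are extra-natural, i.e.\ \(X_{s'} \to X_s\) is \(G(\R_s^{\Ind})\)-equivariant for \(\D(s') \subseteq \D(s)\).
\item For a finite cover \(\D(s) = \bigcup_i \D(s_i)\) the group \(X_s\) is the colimit of \(X_{s_i s_j} \rightrightarrows X_{s_i}\) among crossed modules over \(G(\R_s^{\Ind})\), and also over \(G(\R)\). As a group object it is generated by the homomorphisms \(f_i \colon X_{s_i} \to X_s\) with the defining relations
\[
f_i = f_j \text{ on } X_{s_i s_j}, \qquad \up{f_i(y)}{f_j(z)} = f_j(\up{\delta(\stmap(y))} z).
\]
\item For each pinning \((T, \Phi)\) over \(K_s\) there is a unique isomorphism \(\stlin_{G, T, \Phi}(\R^{(s^\infty)}) \cong X_s\) over \(G(\R^{(s^\infty)})\). It is equivariant and natural in \(s\).
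\item Properties (1)--(3) determine all these data up to a unique natural isomorphism.
\item For each unital \(K\)-algebra \(K'\) there is a unique isomorphism \((X_s)_{K'} \cong \stlin_{G_{K'}}(\R_{K'}^{(s^\infty)})\) over \(G_{K'}(\R_{K'}^{(s^\infty)})\). It is equivariant, natural in \(s\), and compatible with the isomorphisms from (3).
\end{enumerate}
\end{theorem}
\begin{proof}
Call \(s\) \textit{pinned} if \(G\) has a pinning \((T, \Phi)\) over \(K_s\), and in this case put \(X_s = \stlin_{G, T, \Phi}(\R^{(s^\infty)})\). By lemma \ref{point} the results of \S 4 apply at every point, with \(A = R_s\) and \(I = I_s\). So \(X_s\) is perfect and \(\stmap\) has central kernel. Apply lemma \ref{definable} to proposition \ref{ordinary}, first with \(B = G(\R_s^{\Ind})\) and \(f(g, y) = \up g {\stmap(y)}\), and then with the terminal object as \(B\). We get the crossed module structure and unique isomorphisms between the groups built from different pinnings. Restriction of a pinning gives \(X_{s'} \to X_s\). By lemma \ref{unique} these maps are functorial and equivariant. The presentation in (2) holds for pinned \(s\) by lemma \ref{cosheaf}, since by lemma \ref{unique} the action of \(\widehat G\) agrees with the action of \(G\).

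The colimit of a diagram of crossed modules \(\partial_i \colon Y_i \to H\) is the colimit of the groups \(Y_i\) modulo the relations \(\up y z = \up{\partial_i(y)} z\) for \(y \in Y_i\), \(z \in Y_j\). Indeed, these relations are \(H\)-invariant, and the crossed module identities extend from generators. For any \(s\) and pinned \(t\) with \(\D(t) \subseteq \D(s)\) the group \(X_t\) is a crossed module over both \(G(\R)\) and \(G(\R_s^{\Ind})\), and its structure map factors through \(G(\R)\). So the colimits over these two groups have the same presentation, and the three assertions of (2) are equivalent.

For arbitrary \(s\) define \(X_s\) as the colimit of the crossed modules \(X_t\) over all pinned \(t\) with \(\D(t) \subseteq \D(s)\). If \(s\) is pinned, then the diagram has a terminal object, so nothing changes. The group \(X_s\) is functorial in \(s\), is perfect because the \(X_t\) generate it, and maps to the crossed module \(G(\R^{(s^\infty)})\). With lemma \ref{unique} this gives (1) and (3).

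Let \(Y\) be the colimit from (2) over \(G(\R)\). It is perfect. For each pinned \(t\) with \(\D(t) \subseteq \D(s)\) the known case of (2), applied to the cover by \(\D(t s_i)\), gives a homomorphism \(X_t \to Y\) over \(G(\R)\). By lemma \ref{unique} these homomorphisms are compatible, and the induced map \(X_s \to Y\) is inverse to the canonical map \(Y \to X_s\). This proves (2).

Every \(\D(s)\) has a finite cover by pinned subsets, so (2) and (3) determine \(X_s\) together with \(\stmap\). Base change preserves pinnings and presentations, and it preserves the actions by lemma \ref{unique}. So the isomorphisms in (4) and (5) exist. Their uniqueness, equivariance, and all the compatibilities follow from lemma \ref{unique}.
\end{proof}

For \(s = 1\) we obtain the crossed module \(\stlin_G(\R) \to G\). As in \cite{st-1}, we regard \(\Ex(\Ind(\mathbf P_K))\) as a full subcategory of \(\mathbf U_K\). It is full because an epimorphism from a pro-object to a presheaf is an inverse limit of epimorphisms of presheaves. The functors \(\ev_{K'}\) extend to this subcategory so that they preserve finite limits and colimits.

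\begin{theorem} \label{abstract}
In the setting of theorem \ref{global} suppose that \(\stlin_G(\R)\) is isomorphic to an object of \(\Ex(\Ind(\mathbf P_K))\). This holds if \(G\) has a pinning \((T, \Phi)\) over \(K\). Then the functor \(K' \mapsto \stlin_G(K') = \ev_{K'}(\stlin_G(\R))\) commutes with direct limits and takes values in perfect groups. Each homomorphism \(\stlin_G(K') \to G(K')\) has a unique crossed module structure, and this structure is natural in \(K'\). In particular, \(\mathrm K_2^G(K')\) is central.
\end{theorem}
\begin{proof}
If there is a pinning over \(K\), then the Steinberg presentation defines \(\stlin_G(\R)\) inside the subcategory, and \(\stlin_G(K') = \stlin_T(K')\). In general \(\ev_{K'}\) takes the perfect crossed module of theorem \ref{global} to a perfect crossed module of groups, naturally in \(K'\). The action is unique by lemma \ref{unique}. Finally, \(K' \mapsto \ev_{K'}(Z)\) commutes with direct limits for \(Z \in \mathbf P_K\), and every object of the subcategory is a colimit of such \(Z\).
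\end{proof}

\begin{thebibliography}{99}

\bibitem{sga4}
M.~Artin, A.~Grothendieck, and J.-L. Verdier.
\textit{Th\'eorie des topos et cohomologie \'etale des sch\'emas} (SGA 4), tome 2.
Lecture Notes in Math. 270, Springer, 1972.

\bibitem{carboni-vitale}
A.~Carboni and E.~M. Vitale.
Regular and exact completions.
\textit{J. Pure Appl. Algebra} 125 (1998), 79--116.

\bibitem{sga3}
M.~Demazure and A.~Grothendieck.
\textit{Sch\'emas en groupes} (SGA 3), tome III.
Lecture Notes in Math. 153, Springer, 1970.

\bibitem{jacqmin-janelidze}
P.-A. Jacqmin and Z.~Janelidze.
On stability of exactness properties under the pro-completion.
\textit{Adv. Math.} 377 (2021), 107484.

\bibitem{vdk}
W.~van der Kallen.
Another presentation for Steinberg groups.
\textit{Indag. Math.} 39 (1977), 304--312.

\bibitem{kashiwara-schapira}
M.~Kashiwara and P.~Schapira.
\textit{Categories and sheaves}. Springer, 2006.

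\bibitem{lack}
S.~Lack.
A note on the exact completion of a regular category, and its infinitary generalizations.
\textit{Theory Appl. Categ.} 5 (1999), 70--80.

\bibitem{c-k2}
A.~Lavrenov.
Another presentation for symplectic Steinberg groups. arXiv:1405.4296.

\bibitem{d-k2}
A.~Lavrenov and S.~Sinchuk.
On centrality of even orthogonal \(\mathrm K_2\). arXiv:1606.00272.

\bibitem{pro-group}
A.~Lavrenov, S.~Sinchuk, and E.~Voronetsky.
Centrality of \(\mathrm K_2\) for Chevalley groups: a pro-group approach. arXiv:2009.03999.

\bibitem{petrov-stavrova}
V.~Petrov and A.~Stavrova.
Elementary subgroups of isotropic reductive groups.
\textit{St. Petersburg Math. J.} 20 (2009), 625--644.

\bibitem{e-k2}
S.~Sinchuk.
On centrality of \(\mathrm K_2\) for Chevalley groups of type \(\mathsf E_\ell\). arXiv:1502.02463.

\bibitem{stavrova}
A.~Stavrova.
On the congruence kernel of isotropic groups over rings. arXiv:1305.0057.

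\bibitem{tavgen}
O.~I. Tavgen'.
Bounded generation of Chevalley groups over rings of algebraic \(S\)-integers.
\textit{Math. USSR-Izv.} 36 (1991), 101--128.

\bibitem{lin-k2}
E.~Voronetsky.
Centrality of \(\mathrm K_2\)-functor revisited. arXiv:2004.08551.

\bibitem{unit-k2}
E.~Voronetsky.
Centrality of odd unitary \(\mathrm K_2\)-functor. arXiv:2005.02926.

\bibitem{cosheaves}
E.~Voronetsky.
Cosheaves of Steinberg pro-groups. arXiv:2305.18611.

\bibitem{elementary}
E.~Voronetsky.
Locally isotropic elementary groups. arXiv:2310.01592.

\bibitem{st-1}
E.~Voronetsky.
Locally isotropic Steinberg groups I. Centrality of the \(\mathrm K_2\)-functor. arXiv:2410.14039.

\bibitem{st-2}
E.~Voronetsky.
Locally isotropic Steinberg groups II. Schur multipliers. arXiv:2507.04519.

\bibitem{wendt}
M.~Wendt.
On homotopy invariance for homology of rank two groups.
\textit{J. Pure Appl. Algebra} 216 (2012), 2291--2301.

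\end{thebibliography}

\end{document}
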